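\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Ch}{\hat{\mathbf C}}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem*{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[$n$-end catenoids with prescribed flux]
{Existence and enumeration of $n$-end catenoids with prescribed flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $n$ nonzero vectors in Euclidean $3$-space which sum to zero and are not all parallel are the flux vectors of an $n$-end catenoid, that is, of a complete immersed minimal surface of genus zero with $n$ catenoid ends. No genericity is assumed. We also prove that almost all flux data are realized by exactly $(2n-4)!/(n-1)!$ such surfaces, and that this number bounds the number of isolated solutions for all flux data. Both results are obtained by writing the period conditions as a linear equation for a skew-symmetric Cauchy matrix.
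\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete conformal minimal immersion $x\colon\Ch\setminus\{q_1,\dots,q_n\}\to\R^3$ is called an \emph{$n$-end catenoid} if each of its ends is asymptotic to a half of a catenoid. Integrating the unit conormal along a loop around $q_j$ gives the \emph{flux vector}
\[
 \varphi_j=4\pi a_jv_j .
\]
Here $v_j$ is the limit unit normal at $q_j$, and the \emph{weight} $a_j$ is a nonzero real number of either sign. The flux vectors sum to zero. Accordingly, by \emph{flux data} we mean a pair $(v,a)$ of $n$ unit vectors and $n$ nonzero real numbers with $\sum a_jv_j=0$. We assume $n\ge3$, and study the inverse problem of Kato, Umehara and Yamada \cite{KUY1}, also known as the Plateau problem at infinity in genus zero.

\begin{Prob}
Which families of nonzero vectors with sum zero are the flux vectors of an $n$-end catenoid? How many $n$-end catenoids have given flux data?
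\end{Prob}

Rosenberg and Toubiana \cite{RT} found solutions with branch points. For immersed surfaces, the problem was reduced in \cite{KUY1} to algebraic equations. It was shown there that, for $n=4$, almost all flux data have at least one and at most four solutions. Existence for almost all flux data was extended to every $n$ in \cite{KUY2}, with an exceptional set which is not explicit. For coplanar flux vectors, Cos\'\i n and Ros \cite{CR} proved that Alexandrov-embedded solutions correspond to immersed disks bounded by the flux polygon. Degenerations of $n$-end catenoids and the nullity of their Jacobi operators were studied in \cite{KN} and \cite{KT}.

Our first theorem removes the words ``almost all'' from the existence of a surface with given flux vectors.

\begin{IntroThm}[Theorem \ref{thm:exist}]\label{thm:A}
Let $\varphi_1,\dots,\varphi_n\in\R^3$ be nonzero vectors with sum zero which are not all parallel. Then there is an $n$-end catenoid, without branch points and with all weights positive, whose flux vectors are $\varphi_1,\dots,\varphi_n$.
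\end{IntroThm}

Equivalently, all non-parallel flux data with positive weights are realized. The coplanar case is covered by \cite{CR}; the new case is that of vectors spanning $\R^3$. Neither restriction on the data can be dropped. Almost no family of parallel vectors is realized (Proposition \ref{prop:parallel}). With weights of both signs, the non-parallel data with $n=4$, $v_1=-v_2$ and $v_3=v_4\ne\pm v_1$ are not realized \cite[Theorem 4.5]{KUY1}.

The second theorem allows weights of any signs. We count surfaces with labelled ends, up to translations of $\R^3$ and M\"obius transformations of $\Ch$.

\begin{IntroThm}[Theorem \ref{thm:count}]\label{thm:B}
For almost all flux data, the number of $n$-end catenoids realizing them is exactly
\[
 N_n=\frac{(2n-4)!}{(n-1)!}\qquad(N_3,N_4,N_5,N_6,\ldots=1,\,4,\,30,\,336,\dots).
\]
For arbitrary flux data, at most $N_n$ of the $n$-end catenoids realizing them are isolated.
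\end{IntroThm}

The word ``isolated'' is needed even when the normals span $\R^3$, in contrast with the case $n=4$ treated in \cite{KUY1}. Indeed, the vertices of a cube with equal weights are realized by a continuum of $8$-end catenoids (Example \ref{exa:cube}).

In Section \ref{sec:red} we rewrite the equations of \cite{KUY1} as $WE=F$, where $E$ and $F$ encode the flux data and $W_{jk}=b_jb_k/(q_k-q_j)$ is unknown. For positive weights, this says that the columns of $E$ are singular vectors of $W$. The main observation, in Section \ref{sec:principal}, is that the \emph{largest} singular value never produces a branch point. In Section \ref{sec:exist} we control the degenerations of these solutions and prove Theorem \ref{thm:A} by a degree argument. In Section \ref{sec:count} we identify $N_n$ with the degree of the variety of all $W$. Section \ref{sec:special} treats data of special type. We do not obtain a complete list of the realizable data when the weights have prescribed mixed signs, or when all the flux vectors are parallel.

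\section{Reduction to a matrix equation}\label{sec:red}

We write $[n]=\{1,\dots,n\}$. For $x=(x^{(1)},x^{(2)})$ and $y$ in $\C^2$, put
\[
 \br xy=x^{(1)}y^{(2)}-x^{(2)}y^{(1)},\qquad Jx=\bigl(-\overline{x^{(2)}},\overline{x^{(1)}}\bigr).
\]
Then $Jx$ is Hermitian-orthogonal to $x$, and $\br x{Jx}=|x|^2$. The group $SU(2)$ preserves $\br{\cdot}{\cdot}$ and commutes with $J$. We denote by
\[
 xy=\bigl(x^{(1)}y^{(1)},\ x^{(1)}y^{(2)}+x^{(2)}y^{(1)},\ x^{(2)}y^{(2)}\bigr)\in S^2\C^2
\]
the product of $x$ and $y$ regarded as linear forms. It vanishes only if a factor does, and otherwise determines its factors up to order and scalars. For $e\ne0$, let $\nu(e)$ be the unit vector with stereographic image $e^{(2)}/e^{(1)}$. Then
\[
 e\,Je=\iota\bigl(|e|^2\nu(e)\bigr),\qquad
 \iota(x_1,x_2,x_3):=\Bigl(-\frac{x_1-ix_2}2,\,-x_3,\,\frac{x_1+ix_2}2\Bigr).
\]

Given flux data $(v,a)$, choose $e_j\in\C^2$ with $\nu(e_j)=v_j$ and $|e_j|^2=|a_j|$, and set
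\[
 f_j=\sgn(a_j)Je_j,\qquad R_j=a_jv_j,\qquad R_S=\sum_{j\in S}R_j\quad(S\subset[n]).
\]
Thus $e_jf_j=\iota(R_j)$ and $\br{e_j}{f_j}=a_j$. Let $E$ and $F$ be the $n\times2$ matrices with rows $e_j$ and $f_j$.

Let $X_n^\circ$ be the set of skew-symmetric matrices with entries
\[
 W_{jk}=1/\br{u_j}{u_k}\qquad(j\ne k),
\]
where $u_1,\dots,u_n\in\C^2$ are pairwise linearly independent. Equivalently, all $W_{jk}$ $(j\ne k)$ are nonzero and the numbers $D_{jk}=1/W_{jk}$ satisfy the Pl\"ucker relations
\begin{equation}\label{eq:plucker}
 D_{ik}D_{jl}=D_{ij}D_{kl}+D_{il}D_{jk}.
\end{equation}
The matrix $W$ determines $(u_j)$ up to $SL(2,\C)$, and $X_n^\circ$ is a smooth irreducible variety of dimension $2n-3$. Its closure $X_n$ in the space of skew-symmetric matrices is a cone. Writing $u_j=(1,q_j)/b_j$, we get
\[
 W_{jk}=\frac{b_jb_k}{q_k-q_j}.
\]
We may instead normalize $u_j=(0,1)$ for one index $j$. This gives distinct numbers $q_k$ $(k\ne j)$ with
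\begin{equation}\label{eq:chart}
 (q_l-q_k)W_{kl}=W_{jk}W_{jl}\qquad(k,l,j\text{ distinct}).
\end{equation}
To $W\in X_n^\circ$ and $E$ we associate
\[
 s(\zeta)=\sum_j\frac{e_j}{\br{u_j}\zeta},\qquad\text{so that}\qquad
 s(z):=s(1,z)=\sum_j\frac{b_je_j}{z-q_j}.
\]
This is the spinor of the surface in the sense of \cite{KS}. A branched surface is called \emph{evenly branched} if all its branch points, if any, have even order.

\begin{Prop}\label{prop:red}
The evenly branched $n$-end catenoids with flux data $(v,a)$ correspond bijectively to the solutions $W\in X_n^\circ$ of
\begin{equation}\label{eq:main}
 WE=F .
\end{equation}
The branch points are the zeros of $s(\zeta)$.
\end{Prop}

\begin{proof}
Rotations act on $e_j$, $f_j$ and $s$ through $SU(2)$, so we may assume that each $p_j=e_j^{(2)}/e_j^{(1)}$ is finite. By \cite[Theorem 2.4]{KUY1}, the surfaces in question with finite ends $q_j$ are exactly those with Weierstrass data $g=s^{(2)}/s^{(1)}$, $\omega=-(s^{(1)})^2dz$, where $s=\sum\beta_j(1,p_j)/(z-q_j)$ and
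\[
 \beta_j\sum_{k\ne j}\beta_k\frac{p_k-p_j}{q_k-q_j}=a_j,\qquad
 \beta_j\sum_{k\ne j}\beta_k\frac{\bar p_jp_k+1}{q_k-q_j}=0\qquad(j\in[n]).
\]
Put $\beta_j(1,p_j)=b_je_j$. These equations say that $\br{e_j}{(WE)_j}=a_j$ and $(WE)_j\perp e_j$, that is, $(WE)_j=f_j$. A parametrized surface determines $s$ up to sign, and the action of $SL(2,\C)$ on $(u_j)$ is the M\"obius change of parameter. The induced metric is $|s|^4|dz|^2$.
\end{proof}

For any skew-symmetric solution of \eqref{eq:main} and any $S\subset[n]$, skew-symmetry gives
\begin{equation}\label{eq:cut}
 \iota(R_S)=\sum_{k\in S,\ l\notin S}W_{kl}\,e_ke_l .
\end{equation}
The numbers
\[
 w_{kl}=W_{kl}\br{e_k}{e_l}
\]
are the relative weights of Kato and Nomura \cite{KN}. They satisfy $w_{kl}=w_{lk}$ and $\sum_lw_{kl}=a_k$.

If $E$ has rank two, then
\[
 V_E=\Bigl\{F\in(\C^2)^n;\ \sum e_jf_j=0\Bigr\}
\]
has dimension $2n-3$, and $\pi_E(W)=WE$ maps $X_n$ to $V_E$. Hence an isolated solution $W\in X_n^\circ$ of \eqref{eq:main} has a positive \emph{multiplicity}, the local degree of the holomorphic map $\pi_E$. When $E$ and $F\in V_E$ are slightly perturbed, it splits into nearby solutions of the same total multiplicity.

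We next describe the boundary of $X_n^\circ$. For a skew-symmetric $W$, let $G(W)$ be the graph on $[n]$ whose edges are the pairs $jk$ with $W_{jk}\neq0$. A \emph{block} is a maximal connected subgraph having at least one edge and no cut vertex. We write $W_B$ for the principal submatrix on $B\subset[n]$, and $X_B^\circ$, $X_B$ for the varieties above with index set $B$.

\begin{Lemma}\label{lem:block}
If $W\in X_n$, then every block $B$ of $G(W)$ is a complete graph, and $W_B\in X_B^\circ$.
\end{Lemma}

\begin{proof}
Let $j,k_1,\dots,k_r$ be a cycle in $G(W)$. By \eqref{eq:chart}, the identity
\[
 \frac{W_{jk_1}W_{jk_r}}{W_{k_1k_r}}=\sum_{i=1}^{r-1}\frac{W_{jk_i}W_{jk_{i+1}}}{W_{k_ik_{i+1}}}
\]
holds on $X_n^\circ$. Along a sequence tending to $W$, the right side is bounded and the numerator on the left has a nonzero limit. Thus $k_1k_r$ is an edge of $G(W)$, and $j$ can be omitted from the cycle. Repeating this, we see that any two vertices of a cycle are adjacent. In a block with more than two vertices, any two vertices lie on a cycle. Finally, \eqref{eq:plucker} passes to the limit on $B$.
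\end{proof}

\section{Principal $n$-end catenoids}\label{sec:principal}

In this section and the next, all weights are positive. The flux data are then given by $R=(R_1,\dots,R_n)$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:pos}
 WE=JE,
\end{equation}
where $J$ acts on each row. In terms of the columns $x,y$ of $E$, this means $Wx=-\bar y$ and $Wy=\bar x$. Since $W^*=-\overline W$, both columns are eigenvectors of $W^*W$ with eigenvalue $1$. By skew-symmetry they are orthogonal and of equal length. Conversely, if $W^*Wx=x$, then $E=(x,-\overline{Wx})$ satisfies \eqref{eq:pos}.

In particular, the operator norm of a solution satisfies $\|W\|\ge1$. We call a solution $W\in X_n^\circ$ of \eqref{eq:pos}, and the corresponding surface, \emph{principal} if $\|W\|=1$.

For real $q$ and $b$, the matrices $W$ are the weighted Hilbert matrices, whose eigenvectors were studied through algebraic identities in \cite{MV} and \cite{PL}. The following lemma is in the same spirit, but allows complex $q$ and $b$.

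\begin{Lemma}\label{lem:key}
Let $W$ be a skew-symmetric matrix with $\|W\|\le1$ and $WE=JE$. Suppose that complex numbers $q_j,b_j$ satisfy $(q_k-q_j)W_{jk}=b_jb_k$ for all $j\ne k$. If $\sum b_ke_k=0$, then $b_je_j=0$ for every $j$.
\end{Lemma}

\begin{proof}
Let $Y$ be the matrix with rows $q_je_j$. Then
\[
 (WY)_j=\sum_{k\ne j}(q_jW_{jk}+b_jb_k)e_k=q_jJe_j-b_j^2e_j .
\]
Since $Je_j\perp e_j$, we obtain $|WY|^2=|Y|^2+\sum|b_j|^4|e_j|^2$. But $|WY|\le|Y|$.
\end{proof}

\begin{Prop}\label{prop:simple}
Let $W\in X_n^\circ$ and $\|W\|=1$. If $E\ne0$ satisfies \eqref{eq:pos}, then every $e_j$ is nonzero and $s$ has no zeros. Moreover, the eigenvalue $1$ of $W^*W$ has multiplicity exactly two.
\end{Prop}

\begin{proof}
Suppose $e_j=0$. Delete the index $j$, and use \eqref{eq:chart} with $b_k=W_{jk}$. Since $\sum b_ke_k=(WE)_j=0$, Lemma \ref{lem:key} gives $E=0$, a contradiction.

If $s$ has a zero, we move it to $\zeta=(0,1)$ by $SL(2,\C)$. Then $\sum b_ke_k=s(0,1)=0$, which again contradicts the lemma.

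If the eigenspace had dimension at least three, it would contain some $x\ne0$ with $x_1=(Wx)_1=0$. Then $E=(x,-\overline{Wx})$ would have $e_1=0$.
\end{proof}

\begin{Cor}\label{cor:open}
Principal $n$-end catenoids have no branch points. If $W$ is principal for $E$, then every solution $(W',E')$ of \eqref{eq:pos} sufficiently close to $(W,E)$ is principal.
\end{Cor}

\begin{proof}
The first assertion is contained in Proposition \ref{prop:simple}. For the second, the third largest eigenvalue of $W'^*W'$ is less than $1$, while $1$ is an eigenvalue of multiplicity at least two.
\end{proof}

\begin{Rmk}
Any $W\in X_n^\circ$ can be scaled to have norm one. Hence every $n$-punctured sphere is the domain of a principal $n$-end catenoid.
\end{Rmk}

For a skew-symmetric $W$ with $\|W\|\le1$, consider the real symmetric bilinear form
\[
 \Q(Y,Z)=\Re\sum_j\br{y_j}{Jz_j-(WZ)_j}\qquad\bigl(Y,Z\in(\C^2)^n\bigr).
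\]
It is positive semidefinite, so $\Q(Y,Y)=0$ holds only if $WY=JY$. Let $E_S$ be obtained from $E$ by replacing the rows outside $S$ with zero. If $WE=JE$, then
\begin{equation}\label{eq:Q}
 \Q(E_S,E_S)=\Re\sum_{k\in S,\ l\notin S}w_{kl}.
\end{equation}

\begin{Lemma}\label{lem:sep}
Let $W$ be skew-symmetric, with $\|W\|\le1$ and $WE=JE$. Suppose that $j\notin S$, $e_j\ne0$, and that every edge of $G(W)$ leaving $S$ ends at $j$. Then $\lambda_S=\sum_{k\in S}w_{jk}$ is real and nonnegative, and
\[
 R_S=-(\lambda_S/a_j)R_j .
\]
If some edge joins $S$ to $j$, then $\lambda_S>0$.
\end{Lemma}

\begin{proof}
Put $y=\sum_{k\in S}W_{jk}e_k$. By \eqref{eq:cut}, $\iota(R_S)=-e_jy$. Every element of $\iota(\R^3)$ has the form $x\,Jx$, so uniqueness of factorization gives $y=cJe_j$ with $c\in\R$. Hence $R_S=-cR_j$ and $\lambda_S=\br{e_j}y=ca_j$. By \eqref{eq:Q}, $\lambda_S=\Q(E_S,E_S)\ge0$. If it vanishes, then $WE_S=JE_S$. Comparing with $WE=JE$, we get $W_{kj}e_j=0$ for all $k\in S$.
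\end{proof}

\section{Existence for non-parallel flux vectors}\label{sec:exist}

A \emph{resonance} of $R$ is a relation
\[
 R_S=-cR_j\qquad(S\ne\emptyset,\quad j\notin S,\quad 0\le c<1).
\]
We say that a sequence of positive flux data $R^\alpha\to R$ \emph{keeps the resonances} if each such relation for $R$ implies, for all $\alpha$, that $R^\alpha_S=0$ when $c=0$, and that $R_S^\alpha\in\R R^\alpha_j$ when $c>0$. This holds if $R$ has no resonance, and also if each $R^\alpha$ is the image of $R$ under a linear map of $\R^3$. We always choose $E^\alpha\to E$.

Principal solutions are bounded, so every sequence of them has a limit point in $X_n$. The next proposition says that a degeneration requires a new resonance to appear in the limit.

\begin{Prop}\label{prop:compact}
Suppose that $R^\alpha\to R$ keeps the resonances, that $W^\alpha$ is principal for $E^\alpha$, and that $W^\alpha\to W$. Then $W\in X_n^\circ$.
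\end{Prop}

\begin{proof}
We have $\|W\|=1$ and $WE=JE$. By Lemma \ref{lem:block}, it suffices to show that $G=G(W)$ is connected and has no cut vertex.

\smallskip
\emph{Step 1: $G$ is connected.} Suppose not. For each component $S$ of $G$ we have $R_S=0$ by \eqref{eq:cut}, and hence $R^\alpha_S=0$. Let $\varepsilon=\varepsilon_\alpha$ be the maximum of $|W^\alpha_{kl}|$ over all $k,l$ in different components. Then $\varepsilon\to0$, and we may assume that the limits $V_{kl}=\lim W^\alpha_{kl}/\varepsilon$ exist for these pairs.

We first note that, for a component $S$ and an index $m\notin S$,
\begin{equation}\label{eq:nonzero}
 (V_{mk})_{k\in S}\ne0\quad\Longrightarrow\quad\sum_{k\in S}V_{mk}e_k\ne0 .
\end{equation}
To see this, take $q^\alpha$ as in \eqref{eq:chart} for the index $m$. The differences $(q^\alpha_l-q^\alpha_k)/\varepsilon^2$ converge along the edges of $S$, hence for all $k,l\in S$. In the limit we obtain numbers $q_k$ with $(q_l-q_k)W_{kl}=V_{mk}V_{ml}$ on $S$. Lemma \ref{lem:key}, applied to $W_S$, gives \eqref{eq:nonzero}.

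Form a graph $\Gamma$ whose vertices are the components of $G$, joining two of them if some $V_{kl}$ between them is nonzero. It has an edge. In a connected component of $\Gamma$ containing an edge, choose a leaf $S$ of a spanning tree. Let $T\subset[n]$ be the union of the other vertices of that component. Then $V_{kl}=0$ for $k\in S$ and $l\notin S\cup T$. Moreover, $T$ is connected by pairs $ll'$ with $W_{ll'}\ne0$ or $V_{ll'}\neq0$. For such a pair, and an edge $kk'$ of $S$, the relation \eqref{eq:plucker} gives
\[
 \frac{W^\alpha_{kl'}W^\alpha_{k'l}}{W^\alpha_{kl}W^\alpha_{k'l'}}
 =1+\frac{W^\alpha_{kl'}W^\alpha_{k'l}}{W^\alpha_{kk'}W^\alpha_{ll'}}=1+O(\varepsilon).
\]
The left side is multiplicative along paths in $S$ and in $T$. It therefore tends to $1$ for all $k,k'\in S$ and $l,l'\in T$. Consequently $V_{kl}=\beta_k\gamma_l$ on $S\times T$, with $\beta\ne0$ and $\gamma\ne0$. Choose a component $S'\subset T$ of $G$ on which $\gamma$ does not vanish identically, and put
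\[
 \xi=\sum_{k\in S}\beta_ke_k,\qquad \eta=\sum_{l\in T}\gamma_le_l,\qquad \eta'=\sum_{l\in S'}\gamma_le_l .
\]
By \eqref{eq:nonzero}, $\xi\ne0$ and $\eta'\ne0$. Dividing \eqref{eq:cut} for $R^\alpha_S=0$ by $\varepsilon$, we find $\xi\eta=0$, so $\eta=0$.

Choose $U\in SU(2)$ such that $U\eta'$ is a positive multiple of $J\xi$. Let $Y=E^\alpha_S$, and let $Z$ be obtained by applying $U$ to each row of $E^\alpha_{S'}$. For the form $\Q$ of $W^\alpha$, we have by \eqref{eq:Q}
\[
 \Q(Y,Y)=\varepsilon\Re\br\xi\eta+o(\varepsilon)=o(\varepsilon),\qquad
 \Q(Z,Z)=\Q(E^\alpha_{S'},E^\alpha_{S'})=O(\varepsilon).
\]
On the other hand, $\Q(Y,Z)=-\varepsilon|\xi||\eta'|+o(\varepsilon)$. This contradicts the Cauchy--Schwarz inequality.

\smallskip
\emph{Step 2: $G$ has no cut vertex.} Suppose that removing $j$ leaves components $S_1,\dots,S_r$ with $r\ge2$. By Step 1 and Lemma \ref{lem:sep}, the numbers $\lambda_i=\lambda_{S_i}$ are positive. Their sum is $a_j$, so $R_{S_i}=-(\lambda_i/a_j)R_j$ is a resonance. Hence $\iota(R^\alpha_{S_i})$ is divisible by $e^\alpha_j$, and is annihilated by the linear functional $xy\mapsto\br{e^\alpha_j}x\br{e^\alpha_j}y$. Apply this functional to \eqref{eq:cut}, and take $q^\alpha$ as in \eqref{eq:chart} for the index $j$. We obtain
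\begin{equation}\label{eq:force}
 \sum_{k\in S_i}\ \sum_{l\notin S_i\cup\{j\}}\frac{w^\alpha_{jk}w^\alpha_{jl}}{q^\alpha_l-q^\alpha_k}=0\qquad(i=1,\dots,r).
\end{equation}
By \eqref{eq:chart}, the differences $q^\alpha_l-q^\alpha_k$ are bounded within each $S_i$. Between different $S_i$ they tend to infinity, as one sees by taking $k$ and $l$ adjacent to $j$. Let $z_i$ be one of the points $q^\alpha_k$, $k\in S_i$. Multiplying \eqref{eq:force} by $-z_i$ and summing over $i$, we get
\[
 0=\sum_{i<i'}\ \sum_{k\in S_i,\ l\in S_{i'}}w^\alpha_{jk}w^\alpha_{jl}\,\frac{z_{i'}-z_i}{q^\alpha_l-q^\alpha_k}
 \ \longrightarrow\ \sum_{i<i'}\lambda_i\lambda_{i'}>0,
\]
a contradiction.
\end{proof}

Apply the proposition to constant sequences. It shows that the principal solutions for $E$ form a compact set. By Corollary \ref{cor:open}, this set is also open in the algebraic set of all solutions in $X_n^\circ$. It is thus a compact analytic subset of an affine space, and so consists of finitely many isolated solutions.

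Let $m(R)$ be their total multiplicity. It does not depend on the phases of the $e_j$, since $W_{jk}$ can absorb them. Conservation of multiplicity, Corollary \ref{cor:open} and Proposition \ref{prop:compact} now give the following.

\begin{Cor}\label{cor:m}
If $R^\alpha\to R$, then $m(R^\alpha)\ge m(R)$ for large $\alpha$. If the sequence keeps the resonances, equality holds for large $\alpha$. \qed
\end{Cor}

We compute $m$ for one family of data. Fix real numbers $\phi_1>\dots>\phi_{n-1}$ whose sum is zero and such that no nonempty proper subsum is zero. For small $t>0$, put
\begin{equation}\label{eq:model}
 e_j=(1,t\phi_j)\quad(j<n),\qquad e_n=(0,\rho),\qquad \rho=\Bigl(\sum_{j<n}(1-t^2\phi_j^2)\Bigr)^{1/2}.
\end{equation}
The corresponding vectors are $R_j=(2t\phi_j,0,t^2\phi_j^2-1)$ and $R_n=(0,0,\rho^2)$. In this order they are the sides of a strictly convex polygon in the $x_1x_3$-plane.

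These data have no resonance. For $j=n$, this follows from the first coordinates. For $j<n$, write a resonance as $R_S=-cR_j$ and $R_{S'}=-(1-c)R_j$, where $S'$ is the complement of $S\cup\{j\}$. One of $S$, $S'$ does not contain $n$, and the third coordinates give a contradiction.

We call $W\in X_n^\circ$ \emph{ordered} if it is real and the points $[u_1],\dots,[u_n]$ lie on a circle in this cyclic order. For real $W$, the latter condition means
\begin{equation}\label{eq:ptolemy}
 |D_{ik}D_{jl}|=|D_{ij}D_{kl}|+|D_{il}D_{jk}|\qquad(i<j<k<l).
\end{equation}
This is an open and closed condition on the real points of $X_n^\circ$.

\begin{Lemma}\label{lem:model}
For small $t>0$, the data \eqref{eq:model} have exactly $(n-2)!$ principal solutions. All have multiplicity one, and exactly one is ordered.
\end{Lemma}

\begin{proof}
By \eqref{eq:chart}, we can write $W_{jn}=b_j$ and $W_{jk}=tb_jb_k/(q_k-q_j)$ for $j,k<n$, with $q$ determined up to translation. The rows $j<n$ of \eqref{eq:pos} read
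\begin{equation}\label{eq:modeleq}
 \sum_{k\ne j,n}\frac{b_jb_k}{q_j-q_k}=\phi_j,\qquad
 \rho b_j=1-t^2\sum_{k\ne j,n}\frac{b_jb_k\phi_k}{q_k-q_j}.
\end{equation}
The last row follows from these, because $WE-JE\in V_E$. The first $n-1$ equations sum to zero, so there are $2n-3$ equations in $2n-3$ unknowns.

At $t=0$, the system becomes $b_j=(n-1)^{-1/2}$ and $\sum_k(q_j-q_k)^{-1}=(n-1)\phi_j$. Taking imaginary parts at a point $q_j$ of maximal imaginary part shows that $q$ is real up to translation. As in Stieltjes' electrostatic argument, the solutions are then the critical points of
\[
 \sum_{j<k}\log|q_j-q_k|-(n-1)\sum_j\phi_jq_j .
\]
Modulo translation, this function has negative definite Hessian on each chamber $q_{\sigma(1)}>\dots>q_{\sigma(n-1)}$. Using the consecutive gaps as coordinates, we see that it has a critical point there if and only if
\[
 \phi_{\sigma(1)}+\dots+\phi_{\sigma(i)}>0\qquad(1\le i\le n-2).
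\]
Exactly one cyclic shift of any ordering has this property, namely the one starting just after the smallest partial sum. Hence there are $(n-2)!$ solutions, all nondegenerate. Exactly one of them is monotone in $j$.

By the implicit function theorem, these solutions continue to real solutions of multiplicity one for small $t$. As $t\to0$, the matrices $W$ tend to a matrix of rank two. So the third largest eigenvalue of $W^*W$ is less than $1$, and they are principal.

It remains to show that there are no others. Take any principal solutions with $t\to0$. Since $|W_{jk}|\le1$, the second equation in \eqref{eq:modeleq} gives $b_j\to(n-1)^{-1/2}$. We pass to subsequences freely. If the diameter of $\{q_j\}$ tends to infinity, there is a nonempty proper $S\subset[n-1]$ whose points recede from all the others. Summing the first equation over $S$ gives $\sum_S\phi_j=0$, which is false. Suppose that the minimal distance $\delta$ tends to zero and is attained at $q_i$. Let $S$ be the set of $j$ with $q_j-q_i=O(\delta)$, so that $|S|\ge2$. Multiplying the first equation by $q_j-q_i$ and summing over $S$ gives $\sum_{j<k,\ j,k\in S}b_jb_k\to0$, which is also false. Thus $(b,q)$ subconverges to a solution for $t=0$, and the uniqueness in the implicit function theorem completes the proof.
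\end{proof}

The next proposition is suggested by the theorem of Cos\'\i n and Ros \cite{CR}. We give an independent proof, since we need the solution to be principal.

\begin{Prop}\label{prop:planar}
If $R_1,\dots,R_n$ span a plane, then $m(R)\ge1$.
\end{Prop}

\begin{proof}
Let $\mathcal C$ be the set of data in the $x_1x_3$-plane for which the points $P_k=R_1+\dots+R_k$ are distinct and lie, in this cyclic order, on the boundary of their convex hull. We require the hull to have interior points, and the orientation to be that of \eqref{eq:model}. After a rotation, and after numbering the $R_j$ by their directions, the given data belong to $\mathcal C$.

The set $\mathcal C$ is connected. Indeed, strictly convex polygons are dense in it. They are parametrized by cyclically ordered directions with gaps less than $\pi$, together with side lengths which range over a nonempty convex cone.

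For $R\in\mathcal C$ we take $E$ real. Let $m_+(R)$ be the total multiplicity of the ordered principal solutions. By Lemma \ref{lem:model}, it suffices to prove that $m_+$ is locally constant modulo $2$.

Let $R^\alpha\to R$ in $\mathcal C$, and let $W$ be a limit of ordered principal solutions $W^\alpha$. We claim that $W\in X_n^\circ$. All $|D^\alpha_{kl}|$ are at least $1$. So \eqref{eq:ptolemy} shows that, if $i<j<k<l$ and $ik$, $jl$ are edges of $G(W)$, then $ij$, $jk$, $kl$, $il$ are edges too.

Suppose $W_{1n}=0$. The vertex $1$ has a neighbour, because $(WE)_1\ne0$. Let $j$ be the largest one, so that $1<j<n$. No edge joins $S=\{1,\dots,j-1\}$ to $S'=\{j+1,\dots,n\}$: such an edge $kl$ would either have $k=1$ or cross $1j$, and in both cases $l>j$ would be a neighbour of $1$. Lemma \ref{lem:sep}, applied to $S$ and to $S'$, gives $R_S=-cR_j$ with $0\le c\le1$. Then
\[
 P_n=0=P_{j-1}+cR_j
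\]
lies on the segment $P_{j-1}P_j$, which is impossible for $R\in\mathcal C$. Thus $W_{1n}\ne0$. By cyclic symmetry, $1,2,\dots,n$ is a cycle in $G(W)$, and the claim follows from Lemma \ref{lem:block}.

Consequently, for data in $\mathcal C$ near $R$, every ordered principal solution is close to one for $R$. Conversely, an ordered principal solution for $R$ splits into nearby solutions of the same total multiplicity. These are principal by Corollary \ref{cor:open}. The real ones are ordered, and the others occur in conjugate pairs. Hence the parity of $m_+$ is locally constant.
\end{proof}

\begin{Thm}\label{thm:exist}
All flux data with positive weights whose normals are not all parallel are realized by a principal $n$-end catenoid, which has no branch points. If the data have no resonance, there are exactly $(n-2)!$ principal $n$-end catenoids realizing them, counted with multiplicity.
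\end{Thm}

\begin{proof}
After a rotation, we may assume that the projections of the $R_j$ to the $x_1x_3$-plane are nonzero and span that plane. Put
\[
 R_j(t)=\operatorname{diag}(1,t,1)\,R_j\qquad(0\le t\le1).
\]
By Proposition \ref{prop:planar}, $m(R(0))\ge1$. By Corollary \ref{cor:m}, $m(R(t))\ge1$ for small $t>0$. For $t>0$, the data $R(t)$ are linear images of one another, so the same corollary shows that $m(R(t))$ is constant on $(0,1]$. Hence $m(R)\ge1$. There are no branch points by Corollary \ref{cor:open}.

In the vector space $\{\sum R_j=0\}$, the data having a resonance or a zero vector form a semialgebraic set of codimension at least two. Its complement is therefore connected. On the complement, $m$ is locally constant by Corollary \ref{cor:m}, and it takes the value $(n-2)!$ by Lemma \ref{lem:model}.
\end{proof}

Theorem \ref{thm:A} follows by taking $v_j=\varphi_j/|\varphi_j|$ and $a_j=|\varphi_j|/4\pi$.

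\section{The number of $n$-end catenoids of generic type}\label{sec:count}

We return to weights of arbitrary signs. Since \eqref{eq:main} is linear in $W$, the relevant invariant is the degree of the cone $X_n$.

\begin{Prop}\label{prop:degree}
$\deg X_n=(2n-4)!/(n-1)!$.
\end{Prop}

\begin{proof}
Put $d_n=\deg X_n$. Then $d_2=1$, since $X_2=\C$. For $n\ge3$ we intersect $X_n$ with the hyperplane $W_{12}=0$. All components of the intersection have dimension $2n-4$.

Consider a graph on $[n]$ with $c$ connected components and $r$ blocks $B$. Then $\sum(|B|-1)=n-c$. By Lemma \ref{lem:block}, the matrices in $X_n$ with this graph form a set of dimension at most
\[
 \sum_B(2|B|-3)=2(n-c)-r .
\]
Unless the graph is complete, this is at least $2n-4$ only for $c=1$ and $r=2$. So every component of the hyperplane section is of the form $X_B\times X_{B'}$, where
\[
 B\cup B'=[n],\qquad B\cap B'=\{j\},\qquad 1\in B\setminus\{j\},\qquad 2\in B'\setminus\{j\}.
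\]

We show that each of these occurs with multiplicity one. Near a point of $X_B^\circ\times X^\circ_{B'}$, put $b_k=W_{jk}$ and
\[
 x_k=\frac{b_1b_k}{W_{1k}},\qquad y_l=\frac{b_2b_l}{W_{2l}},\qquad t=\frac{W_{12}}{b_1b_2}
 \qquad(k\in B\setminus\{j\},\ l\in B'\setminus\{j\}),
\]
with $x_1=y_2=0$. In the notation of \eqref{eq:chart}, these are $q_k-q_1$, $q_l-q_2$ and $1/(q_2-q_1)$. Hence, near that point, $X_n$ satisfies
\[
 W_{kl}=\frac{tb_kb_l}{1+t(y_l-x_k)} .
\]
Conversely, for $W_B\in X_B^\circ$, $W_{B'}\in X_{B'}^\circ$ and small $t\ne0$, this formula defines a point of $X_n^\circ$. Thus $X_n$ is locally a smooth graph over the variables $(W_B,W_{B'},t)$, and $W_{12}$ vanishes simply along $t=0$.

The degree of a product of cones is the product of their degrees. Counting the choices of $j$ and $B$, we obtain
\[
 d_n=(n-2)\sum_{i=0}^{n-3}\binom{n-3}i\,d_{i+2}\,d_{n-1-i}.
\]
So $c_k=d_{k+2}/k!$ satisfies $c_0=1$ and $c_k=\sum_{i=0}^{k-1}c_ic_{k-1-i}$. It is therefore the Catalan number $(2k)!/(k!\,(k+1)!)$.
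\end{proof}

Solutions of \eqref{eq:main} can escape to infinity only towards solutions of $WE=0$, which describe surfaces with flat ends. The next lemma says that the normals of such surfaces are never generic. The idea behind it is the Lagrangian property of spaces of minimal surfaces found by P\'erez and Ros \cite{PR}.

\begin{Lemma}\label{lem:flat}
For $E$ in a nonempty Zariski open subset of $(\C^2)^n$, the only $W\in X_n$ with $WE=0$ is $W=0$.
\end{Lemma}

\begin{proof}
Suppose that all $e_j\ne0$, and that $0\ne W\in X_n$ satisfies $WE=0$. Choose a block $B$ of $G(W)$ containing at most one cut vertex. Then $y_k=\sum_{l\in B}W_{kl}e_l$ vanishes for all $k\in B$, with at most one exception. Since $\sum_{k\in B}e_ky_k=0$, there is no exception. By Lemma \ref{lem:block}, it thus suffices to show, for every $n\ge2$, that the constructible set of those $E$ for which $WE=0$ has a solution in $X_n^\circ$ is not dense.

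If it were dense, there would be solutions $(q,b)$ depending holomorphically on $E$ in some open set, on which we may take the $e_j$ pairwise independent. Put $\xi_j=b_je_j$. The equation $WE=0$ says that the Laurent expansion of $s$ at $q_j$ has no constant term:
\[
 s=\frac{\xi_j}{z-q_j}+\zeta_j(z-q_j)+\cdots .
\]
Therefore, in $S^2\C^2$,
\begin{equation}\label{eq:square}
 s^2=\sum_k\frac{\xi_k^2}{(z-q_k)^2},\qquad
 \sum_{k\ne j}\frac{\xi_k^2}{(q_j-q_k)^2}=2\xi_j\zeta_j .
\end{equation}
There is a symmetric bilinear form on $S^2\C^2$ with $(x^2,y^2)=\br xy^2$. From $(s^2,s^2)=0$ we get
\[
 \sum_{j<k}\frac{\br{\xi_j}{\xi_k}^2}{(z-q_j)^2(z-q_k)^2}\equiv0 .
\]
The polar parts of this identity show that the function
\[
 H(q,\xi)=\sum_{j<k}\frac{\br{\xi_j}{\xi_k}^2}{(q_j-q_k)^2}
\]
and all $\partial H/\partial q_j$ vanish on our family. Differentiating $H=0$ along the family and using \eqref{eq:square}, we find
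\[
 0=\sum_j\sum_{k\ne j}\frac{\br{d\xi_j}{\xi_k}\br{\xi_j}{\xi_k}}{(q_j-q_k)^2}
 =\sum_j\br{\xi_j}{\zeta_j}\,b_j^2\,\br{de_j}{e_j}.
\]
The $1$-forms $\br{de_j}{e_j}$ are linearly independent, so $\br{\xi_j}{\zeta_j}=0$ for all $j$. But near $q_j$,
\[
 \br s{ds/dz}=\frac{2\br{\xi_j}{\zeta_j}}{z-q_j}+O(1).
\]
Hence this rational function has no poles. It vanishes at infinity, and so vanishes identically. Then $s$ has constant direction, contrary to the independence of the $e_j$.
\end{proof}

\begin{Thm}\label{thm:count}
For any flux data, at most $N_n=(2n-4)!/(n-1)!$ of the evenly branched $n$-end catenoids realizing them are isolated. For almost all flux data there are exactly $N_n$ such surfaces, and none of them has a branch point.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:red}, the isolated surfaces are isolated points of the intersection of $X_n$ with an affine subspace. By B\'ezout's inequality \cite[Example 12.3.1]{F}, such an intersection has at most $\deg X_n$ irreducible components. Proposition \ref{prop:degree} gives the first assertion.

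Let $\mathcal E$ be the set of $E$ of rank two, and let $\mathcal V=\{(E,F);\ E\in\mathcal E,\ F\in V_E\}$. This is a vector bundle over $\mathcal E$. The map
\[
 \Pi\colon X_n\times\mathcal E\to\mathcal V,\qquad \Pi(W,E)=(E,WE),
\]
is a morphism between irreducible varieties of dimension $4n-3$. For $E\in\mathcal E$ as in Lemma \ref{lem:flat}, the kernel of the linear map $\pi_E$ meets the cone $X_n$ only at the origin. So $\pi_E\colon X_n\to V_E$ is finite and surjective, of degree $\deg X_n=N_n$. Therefore $\Pi$ is dominant of degree $N_n$.

The pairs $(W,E)$ such that $W\in X_n^\circ$, all $e_j\ne0$, and $s$ has no zeros form a Zariski open set. It is nonempty by Proposition \ref{prop:simple}. The image of its complement has dimension less than $4n-3$. Hence, outside a proper algebraic subset $\mathcal Z\subset\mathcal V$, the equation $WE=F$ has exactly $N_n$ solutions in $X_n$, all of which lie in $X_n^\circ$ and have no branch points.

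Fix the signs $\epsilon_j$ of the weights. We may ignore the null set of data with all $v_j$ equal. The remaining flux data are given by the fixed points, with all $e_j\ne0$, of the antiholomorphic involution
\[
 (e_j,f_j)_j\longmapsto(-\epsilon_jJf_j,\ \epsilon_jJe_j)_j ,
\]
which acts on the open part of $\mathcal V$ where $F$ also has rank two. The fixed set is locally $\R^{4n-3}\subset\C^{4n-3}$, so it meets $\mathcal Z$ in a null set. It is a torus bundle over the flux data, the fibres being the choices of phases of the $e_j$. This proves the second assertion.
\end{proof}

\begin{Rmk}
The condition that $WE=0$ has only the zero solution in $X_n$ depends only on the normals $v$. When it holds, $\pi_E$ is finite. Then there are at most $N_n$ surfaces for \emph{every} choice of weights.
\end{Rmk}

\section{Flux data of special type}\label{sec:special}

Coplanar data form a null set, so Theorem \ref{thm:count} does not give existence for them. General existence for coplanar data with weights of arbitrary signs is reported in the introduction of \cite{KUY2} for $n\le8$. It holds for every $n$.

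\begin{Cor}
Almost all flux data whose normals lie in a given plane are realized by an $n$-end catenoid.
\end{Cor}

\begin{proof}
We take the $x_1x_3$-plane. Consider the pairs $(E,\lambda)\in\mathcal E\times\C^n$ such that $f_j=\lambda_j(-e_j^{(2)},e_j^{(1)})$ satisfy $\sum e_jf_j=0$. This imposes two linear equations on $\lambda$. Where they are independent, the pairs form a vector bundle $\mathcal V'$, which is irreducible and defined over $\R$. Up to the rescalings $(e_j,f_j)\mapsto(t_je_j,f_j/t_j)$, which $W$ absorbs, its real points with all $f_j\ne0$ represent the non-parallel data in the plane.

The points of $\mathcal V'$ for which $WE=F$ has a solution in $X_n^\circ$ without branch points form a constructible set. This set has an interior point, because the solution in Lemma \ref{lem:model} is isolated and so persists under complex perturbations. Hence it contains a nonempty Zariski open set, and with it almost all real points.
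\end{proof}

For parallel flux vectors the situation is the opposite. The following obstruction is a case of the compatibility conditions of P\'erez \cite{P}. We include the short proof.

\begin{Prop}\label{prop:parallel}
Suppose that an $n$-end catenoid has $v_j=(0,0,1)$ for $j\in I$ and $v_j=(0,0,-1)$ for $j\notin I$. Then
\[
 \sum_{j\in I}a_j^2=\sum_{k\notin I}a_k^2 .
\]
In particular, almost no family of $n\ge3$ parallel vectors with sum zero consists of the flux vectors of an $n$-end catenoid.
\end{Prop}

\begin{proof}
We can write $s^{(1)}=\sum_{k\notin I}\beta_k/(z-q_k)$ and $s^{(2)}=\sum_{j\in I}\beta_j/(z-q_j)$. By \eqref{eq:main}, $s^{(1)}$ has no constant term at its poles, so $(s^{(1)})^2=\sum_{k\notin I}\beta_k^2/(z-q_k)^2$. Moreover $a_j=\beta_js^{(1)}(q_j)$ for $j\in I$. Hence
\[
 \sum_{j\in I}a_j^2=\sum_{j\in I,\ k\notin I}\frac{\beta_j^2\beta_k^2}{(q_j-q_k)^2},
\]
and by symmetry this equals $\sum_{k\notin I}a_k^2$. The last assertion holds because a nondegenerate quadratic form in at least three variables does not vanish on a hyperplane.
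\end{proof}

Finally, we show that Theorem \ref{thm:B} cannot be strengthened to a bound on the number of all solutions.

\begin{Exa}\label{exa:cube}
Put
\[
 s_+=\frac{(\sqrt2z^3+1,\ -3z)}{2\sqrt2z^3-1},\qquad
 s_-=\frac{(3z^2,\ \sqrt2-z^3)}{z^4+2\sqrt2z}.
\]
At $z=\infty$ we use the coordinate $w=-1/z$, in which a spinor $s$ is represented by $s(-1/w)/w$. Each of $s_\pm$ then has four simple poles, and at none of them does it have a constant term. They describe tetrahedral surfaces with four flat ends (cf.\ \cite{B} and \cite[Example 3.5]{KUY1}). At each of the eight poles $q$, let $\xi$ be the residue of the spinor having that pole, and let $\eta$ be the value of the other spinor:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 q&\xi&\eta\\ \hline
 q^3=1/(2\sqrt2)&\frac q2(1,-2q)&\frac1{3q}(2\sqrt2q^2,1)\\
 \infty&(\frac12,0)&(0,1)\\
 q^3=-2\sqrt2&-\frac1{2\sqrt2}(q^2,\sqrt2)&\frac13(1,q)\\
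 0&(0,\frac12)&(-1,0)
\end{array}
\]
In every row, $\xi\perp\eta$ and $\br\xi\eta=1/2$.

In imitation of the L\'opez--Ros deformation \cite{LR}, set
\[
 s_t=ts_+-t^{-1}s_-\qquad(t\in\C\setminus\{0\}).
\]
The constant term of a spinor at $q_j$ is $-(WE)_j/b_j$. So the table shows that $s_t$ solves \eqref{eq:main} for every $t$, with all weights equal to $1/2$. The stereographic images of the normals are $0$, $\infty$, and the cube roots of $1/(2\sqrt2)$ and of $-2\sqrt2$. These normals are the vertices of a cube.

A zero of $s_t$ must be one of the finitely many points at which $s_+$ and $s_-$ are proportional. Since $s_+$ has no zeros, only finitely many $t$ give branch points. The entries of $W$ between the poles of $s_+$ are proportional to $t^2$, so different values of $t^2$ give different surfaces. We thus obtain a continuum of $8$-end catenoids with the same flux data, whose normals span $\R^3$.
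\end{Exa}

\end{document}
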